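\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\dot{\mathcal U}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bff}{\mathbf f}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
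\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Uel}{\mathbf U^{\mathrm{el}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Categorification of generalized electrical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We categorify the electrical Lie algebra of vertex type of every symmetrizable Kac--Moody algebra $\fg$. The Chevalley involution acts on the endomorphisms of the zero weight in the Khovanov--Lauda $2$-category of $\fg$. We prove that the Grothendieck ring twisted by this involution is a flat quantization of the enveloping algebra of the electrical Lie algebra, divided powers included. This gives a canonical basis compatible with all integrable lowest weight modules. In types $ADE$ the basis lifts that of Lusztig, and it yields a Peter--Weyl theorem for the electrical groups, which need not be reductive.
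\end{abstract}

\maketitle
\tableofcontents

MSC2020: 17B37, 17B67, 18N25, 17B10

\section{Introduction and main results}

Lam and Pylyavskyy \cite{LP} obtained the electrical Lie algebras from the star--triangle move, as deformations of the nilpotent Lie algebras behind total positivity. Berenstein, Gainutdinov and Gorbounov \cite{BGG} realized them inside any Kac--Moody algebra $\fg$: for $\ba\in\CC^I$ the elements
$$u_i=e_i+a_ih_i-a_i^2f_i,\qquad i\in I,$$
generate a flat deformation $\fg^{(\ba)}$ of the nilpotent part $\fn$. In finite type the algebra of \cite{LP} is isomorphic over $\CC$ to $\fg^{(\one)}$, where $\one=(1,\dots,1)$, and Zhou \cite{Zh} has related it to Luna's model wonderful variety.

The algebra $U(\fn)$ has a categorification and a canonical basis in every symmetrizable type. To our knowledge, electrical Lie algebras have been categorified only in type $A$, by Nehme and Stroppel \cite{NS}, whose category comes from the periplectic Lie superalgebras. This paper treats $\fg^{(\ba)}$ for every symmetrizable $\fg$. We show that the electrical Lie algebra appears when the categorified quantum group is folded, in the sense of Lusztig, along the Chevalley involution.

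Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, let $(\alpha_i,\alpha_j)=d_ia_{ij}$, and let $Q_+=\sum_i\ZZ_{\ge0}\alpha_i$ with its usual partial order. Put $\cA=\ZZ[v^{\pm1}]$ and
$$q=v^2,\quad v_i=v^{d_i},\quad q_i=v_i^2,\quad \{n\}_i=v_i^n-v_i^{-n},\quad [n]_i=\frac{\{2n\}_i}{\{2\}_i},\quad \sigma_i=\frac1{\{1\}_i}.$$
Let $\bU$ be the quantum group over $\QQ(v)$ with parameter $q$, generators $E_i,F_i,K_i^{\pm1}$, and coproduct $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. Let $\bff\cong\bU^+$ be Lusztig's algebra with generators $\theta_i$, and let $\bff_\cA$ be its $\cA$-subalgebra generated by the divided powers \cite{L1}.

\begin{definition}
The \emph{quantum electrical algebra} $\Uel$ is the subalgebra of $\bU$ generated by
$$x_i=E_i+\sigma_i(K_i-1)-q_iK_iF_i,\qquad i\in I.$$
Its integral form $\Uel_\cA$ is the $\cA$-subalgebra generated by the divided powers
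$$x_i^{(n)}=\frac1{[n]_i!}\prod_{k=0}^{n-1}(x_i-\rho_{i,k}),\qquad\text{where }\ \rho_{i,k}=\frac{\{k\}_i\{k+1\}_i}{\{2\}_i}.$$
\end{definition}

At $v=1$ the element $x_i^{(n)}$ becomes $u_i^n/n!$ with $a_i=1$. Give the monomial $x_{i_1}\cdots x_{i_n}$ the weight $\alpha_{i_1}+\dots+\alpha_{i_n}$, and let $\Uel_{\le\nu}$ be the span of the monomials of weight at most $\nu\in Q_+$.

\begin{theorem}\label{th:quantum}
$\Uel$ is a left coideal subalgebra of $\bU$, and $x_i\mapsto\theta_i$ identifies $\gr\Uel$ with $\bff$. The assignment $x_i+\sigma_i\mapsto E_i-q_iK_iF_i$ is an algebra isomorphism of $\Uel$ onto the split $\imath$quantum group, that is, onto the subalgebra generated by the latter elements.
\end{theorem}

This theorem is preparatory, and we do not claim it as new. Coideal quantizations of electrical Lie algebras were recently given by Algethami, Mudrov and Stukopin \cite{AMS}, and in affine types generators of this shape go back to Baseilhac and Belliard \cite{BB}. Under the isomorphism the counit of $\Uel$ becomes a ``nonclassical'' character in the sense of \cite{IK}. A short proof is given in Section \ref{s:quantum}.

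Now let $\cU$ be the Karoubi envelope of the Khovanov--Lauda $2$-category of $\fg$ over $\CC$ \cite{KL3}, and let $\cC=\cU(0,0)$ be the monoidal category of endomorphisms of the zero weight. The Chevalley involution $\omega$ of $\cU$ exchanges $\cE_i$ and $\cF_i$ and preserves $\cC$. An \emph{involutive pair} is an object $Y$ of $\cC$ together with an isomorphism $\phi:\omega Y\to Y$ such that $\phi\circ\omega(\phi)=1$. Each involutive pair has a class $[Y,\phi]$ in the \emph{twisted Grothendieck ring} $\cK$, which is recalled in the Appendix. This ring is a free $\cA$-module on the $\omega$-fixed indecomposable objects, with $v$ acting by the grading shift. Its structure constants are the graded traces of $\omega$ on multiplicity spaces.

The object $X_i=\cE_i\cF_i1_0$ is fixed by $\omega$. We take for $\phi_i$ the sideways crossing $\cF_i\cE_i1_0\to\cE_i\cF_i1_0$, with the sign specified in Section \ref{s:traces}. Our main result is the following.

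\begin{theorem}\label{th:main}
For every symmetrizable $\fg$ there is a unique isomorphism of $\cA$-algebras
$$\Uel_\cA\xrightarrow{\ \sim\ }\cK\qquad\text{with}\qquad x_i\mapsto[X_i,\phi_i].$$
It sends $x_i^{(n)}$ to the class of the indecomposable object $\cE_i^{(n)}\cF_i^{(n)}1_0$ with a suitable involutive structure. Moreover $\gr\Uel_\cA=\bff_\cA$, and setting $v=1$ gives an isomorphism
$$U(\fg^{(\one)})\cong\CC\otimes_\cA\cK,\qquad u_i\mapsto[X_i,\phi_i].$$
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{s:main}. It rests on a formula for the trace of $\omega$ on spaces of $2$-morphisms (Theorem \ref{th:trace}).

\begin{example}
In $\cC$ the square of $X_i$ contains $\cE_i^{(2)}\cF_i^{(2)}1_0$ with multiplicity $(v_i+v_i^{-1})^2$ and $X_i$ with multiplicity $v_i+v_i^{-1}$. The traces of $\omega$ give
$$x_i^2=(v_i^2+v_i^{-2})\,x_i^{(2)}+(v_i-v_i^{-1})\,x_i.$$
If $a_{ij}=a_{ji}=-1$, then
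$$x_i^{(2)}x_j-x_ix_jx_i+x_jx_i^{(2)}=x_i+(v_i-v_i^{-1})\,x_i^{(2)}.$$
At $v=1$ this is the electrical Serre relation $[u_i,[u_i,u_j]]=2u_i$.
\end{example}

\begin{remark}
The idea of folding the endomorphisms of the middle weight along an involution of Chevalley type is due to Bodish, Elias and Rose \cite{BER1}, who work with $\mathfrak{gl}_m$ and a different automorphism. They compute the rank one multiplication and a Serre relation in their twisted Grothendieck ring. They also introduce divided powers which agree with ours after $q\mapsto-q$ and a rescaling, and in \cite[Problem 1.16]{BER2} they ask for integral forms adapted to nonclassical representations. Our argument does not check relations one at a time, since their degree is unbounded in Kac--Moody type. The $2$-categories of \cite{BWW} categorify a different integral form of $\imath$quantum groups, the one built from the usual $\imath$divided powers.
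\end{remark}

We turn to the basis provided by Theorem \ref{th:main}. Let $P$ run over the self-dual indecomposable projective modules of the Khovanov--Lauda--Rouquier algebras $R(\nu)$, $\nu\in Q_+$, and write $|P|=\nu$. With the shift evaluated at $q$, their classes $b_P$ form a basis of $\bff_\cA$ \cite{KL2}. We shall see that the self-dual $\omega$-fixed indecomposables of $\cC$ are naturally indexed by the $P$, and we denote them by $Z_P$.

\begin{theorem}\label{th:basis}
For every symmetrizable $\fg$ the classes of the $Z_P$, with suitable signs, form an $\cA$-basis $\{C_P\}$ of $\Uel_\cA$ with the following properties.
\begin{enumerate}
\item[(a)] $C_P$ has leading term $b_P$. There is a ring involution of $\Uel_\cA$ with $\bar v=v^{-1}$ and $\bar x_i=-x_i$, and $\overline{C_P}=(-1)^{\hgt|P|}C_P$.
\item[(b)] The left ideal $\Uel x_i^{(n)}$ is spanned by the $C_P$ with $b_P\in\bff\theta_i^n$.
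\item[(c)] If $w$ is the lowest weight vector of a simple integrable lowest weight module, then the nonzero vectors $C_Pw$ form a basis of that module.
\item[(d)] For every $\ba\in\CC^I$ the $C_P$ specialize to a basis $\{C_P^\ba\}$ of $U(\fg^{(\ba)})$ which again satisfies {\rm(c)}. The coefficient of $C^\ba_{P''}$ in $C^\ba_PC^\ba_{P'}$ is the monomial $\ba^{|P|+|P'|-|P''|}$ times the trace of $\omega$ on the multiplicity space of $Z_{P''}$ in $Z_PZ_{P'}$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:basis} is proved in Section \ref{s:basis}. In types $ADE$ the $b_P$ form Lusztig's canonical basis $\mathbf B$ \cite{VV}, and we write $C_b$ and $Z_b$ for $b=b_P$. The basis can then be computed without categories, from the linear form $\tau$ on $\Uel$ given by formula \eqref{eq:wick} below.

\begin{theorem}\label{th:ADE}
Let $\fg$ be of type $ADE$ and let $b\in\mathbf B$ have weight $\nu$. Then $C_b$ is the only element $C\in\Uel_\cA\cap\Uel_{\le\nu}$ with leading term $b$ such that
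$$\bar C=(-1)^{\hgt\nu}C\qquad\text{and}\qquad\tau(C_{b'}C)\in v^{-1}\ZZ[[v^{-1}]]\ \text{ for all $b'$ of weight }<\nu.$$
The classes of the $Z_b$ are exactly the elements of Lusztig's basis $\dot{\mathbf B}$ of the modified quantum group which are fixed by $\omega$. Each coefficient of a structure constant of $\{C_b\}$ is congruent modulo $2$ to the corresponding coefficient for $\dot{\mathbf B}$, and is bounded by it in absolute value.
\end{theorem}

The proof is in Section \ref{s:ADE}.

Our last result is about the classical electrical groups. Let $G$ be simply connected of type $ADE$, and let $G^{(\one)}$ be the subgroup generated by the $\exp(tu_i)$. It is closed and connected, with Lie algebra $\fg^{(\one)}$. It need not be reductive: for $sl_{2n}$ its Lie algebra is the odd symplectic one \cite{Su}, whose Weyl-type representation theory is due to Proctor \cite{Pr}. For a dominant weight $\Lambda=-w_0\Lambda$, let $\xi$ be the involution of the simple module $V(\Lambda)$ which exchanges the highest and lowest canonical basis vectors and satisfies $\xi e_i=f_i\xi$.

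\begin{theorem}\label{th:PW}
The linear forms dual to the $C_b^\one$ are a basis of $\CC[G^{(\one)}]$. This algebra has an exhaustive filtration by finite-dimensional bimodules, each spanned by part of the dual basis, indexed by the dominant weights $\Lambda=-w_0\Lambda$ of the root lattice. The subquotient of index $\Lambda$ is dual to $W_\Lambda\otimes W'_\Lambda$, where $W_\Lambda$ is a left module, $W'_\Lambda$ is a right module, and
$$\dim W_\Lambda=\dim W'_\Lambda=\tr\big(\xi\,|\,V(\Lambda)_0\big).$$
\end{theorem}

Theorem \ref{th:PW} is proved in Section \ref{s:PW}.

Our structure constants are traces, and we make no claim that they are nonnegative. Nor do we treat those algebras of edge type \cite{BGG} which are not of vertex type. This leaves the following question.

\begin{problem}
Does the enveloping algebra of an electrical Lie algebra of edge type have a basis, compatible with the left ideals generated by the $u_i^n$, whose structure constants are polynomials with nonnegative coefficients in the suitably signed edge parameters?
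\end{problem}

\section{Traces on electrical algebras and on the $2$-category}\label{s:traces}

In this section we define a linear form on each side of Theorem \ref{th:main} and state that the two forms agree.

Put $B_i=x_i+\sigma_i$. Let ${}_ir$ be the operator on $\bff$ with ${}_ir(1)=0$ and ${}_ir(\theta_jy)=\delta_{ij}y+q^{(\alpha_i,\alpha_j)}\theta_j\,{}_ir(y)$.

\begin{proposition}\label{pr:tau}
The algebra $\Uel$ acts on $\bff$ by $B_i\mapsto\theta_i-(1-q_i^{-2})^{-1}{}_ir$. Let $\tau(y)$ be the constant term of $y\cdot1$.

{\rm(a)} We have
\begin{equation}\label{eq:wick}
\tau(B_{i_1}\cdots B_{i_n})=\sum_M\ \prod_{\{k,l\}\in M}\frac{-1}{1-q_{i_k}^{-2}}\ \prod_{\substack{\{k,l\},\{k',l'\}\in M\\k<k'<l<l'}}q^{(\alpha_{i_k},\alpha_{i_{k'}})},
\end{equation}
where $M$ runs over the perfect matchings of $\{1,\dots,n\}$ with $i_k=i_l$ for all $\{k,l\}\in M$.

{\rm(b)} If $\tau(zy)=0$ for all $z\in\Uel$, then $y=0$.

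{\rm(c)} $\tau(x_i^{(n)})=(-1)^nv_i^{-n^2}\prod_{k=1}^n(1-v_i^{-2k})^{-1}$.
\end{proposition}

\begin{proof}
Identify $\bff$ with the lowest weight Verma module whose generator has $K_i$-eigenvalues $\kappa_i$. By \cite[3.1.6]{L1}, $B_i$ acts by the stated operator plus a polynomial in $\kappa_i$ without constant term. Any relation between the $B_i$ holds for all nonzero $\kappa_i$, hence also for $\kappa_i=0$. This gives the action.

In the product $B_{i_1}\cdots B_{i_n}\cdot1$ each factor either creates a letter or removes an earlier one. A removal contributes $q^{(\alpha_i,\alpha_j)}$ for each letter it passes. This gives (a).

For (b), let $y\neq0$ have degree $n$ in the generators. By Theorem \ref{th:quantum} the component $y_n$ of $y\cdot1$ of height $n$ is nonzero, and there are no higher components. Some composite ${}_{i_1}r\cdots{}_{i_n}r$ does not kill $y_n$, so $\tau(B_{i_1}\cdots B_{i_n}y)\ne0$.

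For (c) we drop the index $i$. Then
$$x\cdot\theta^{(m)}=[m+1]\theta^{(m+1)}-\sigma\theta^{(m)}-\frac{q^m}{\{2\}}\theta^{(m-1)}.$$
Let $\gamma_n$ be the right-hand side of (c), with $\gamma_n=0$ for $n<0$. We claim that $x^{(n)}\cdot1=\sum_{c=0}^n\gamma_c\theta^{(n-c)}$. We have $[n+1]x^{(n+1)}=(x-\rho_n)x^{(n)}$ and $\sigma+\rho_n=(v^{2n+1}+v^{-2n-1})/\{2\}$, so the inductive step is the identity
$$\big(\{2n+2-2c\}-\{2n+2\}\big)\gamma_c=(v^{2n+1}+v^{-2n-1})\gamma_{c-1}+v^{2n+4-2c}\gamma_{c-2}.$$
It follows on substituting $\gamma_{c-1}=-(v^{2c-1}-v^{-1})\gamma_c$ and comparing the coefficients of $v^{2n}$ and $v^{-2n}$.
\end{proof}

We next list what we use about $\cU$. We take the original $2$-category of \cite{KL3}, whose $2$-morphisms are combinations of isotopy classes of oriented, $I$-coloured, dotted diagrams. We write $\HOM$ for the graded space of $2$-morphisms of all degrees, and $\Pi=\HOM(1_0,1_0)$ for the positively graded algebra of bubbles.

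\smallskip
\textbf{(U1) Degrees and relations} \cite[\S3.1]{KL3}. A dot of colour $i$ has degree $2d_i$. A crossing of two upward or two downward strands has degree $-(\alpha_i,\alpha_j)$, and a sideways crossing has degree $0$. The cups $1_\lambda\to\cE_i\cF_i1_\lambda$ and $1_\lambda\to\cF_i\cE_i1_\lambda$ have degrees $d_i(1-\langle h_i,\lambda\rangle)$ and $d_i(1+\langle h_i,\lambda\rangle)$.

A dot passes through a crossing up to $\pm\delta_{ij}$ times the oriented smoothing of that crossing. Each third Reidemeister move holds up to terms in which the three crossings have disappeared. The composite of two opposite sideways crossings is $(-1)^{\delta_{ij}}$ up to terms containing a cap. For $i=j$ and outer weight $0$ it is exactly $-1$.

\smallskip
\textbf{(U2) Symmetries} \cite[\S3.3]{KL3}. The strict involution $\omega$ reverses all orientations, sends $\lambda$ to $-\lambda$, and multiplies each crossing of two strands of the same colour by $-1$. The involution $\psi$ reflects a diagram in a horizontal line and then reverses orientations. It fixes words in the $\cE_i,\cF_i$, inverts the shift, is contravariant on $2$-morphisms, and commutes with $\omega$.

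\smallskip
\textbf{(U3) Bases} \cite[Proposition 3.11]{KL3}, \cite[Theorem A]{W2}. Call a diagram \emph{minimal} if it has no closed components, no strand crosses itself, and no two strands cross twice. For each admissible matching of the endpoints of a word $Y$ choose a minimal diagram and a point on each strand. With arbitrary numbers of dots at these points, the diagrams form a $\Pi$-basis of $\HOM(1_0,Y)$.

By the proof of the spanning statement, a diagram with $N$ crossings is a combination of basis diagrams with at most $N$ crossings. Two minimal diagrams with the same matching and the same numbers of dots agree up to diagrams with fewer crossings.

\smallskip
\textbf{(U4) Indecomposables} \cite[\S3.8]{KL3}, \cite[Theorem A]{W2}. The split Grothendieck ring of $\cU$ is the integral modified quantum group $\dot\bU$ with parameter $v$. A projective $R(\nu)$-module $P$ defines $1$-morphisms $\cE_P$ and $\cF_P=\omega\cE_P$, additively and functorially in $P$.

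Let $\cC_{\le\nu}$ be the additive Karoubian graded subcategory generated by the words whose letters $\cE$ have total weight at most $\nu$, and define $\cC_{<\nu}$ likewise. For indecomposable $P,P'$ over $R(\nu)$, the object $\cE_P\cF_{P'}1_0$ has exactly one indecomposable summand $Z_{P,P'}$ outside $\cC_{<\nu}$. Up to shift, this is a bijection from such pairs, for all $\nu$, to the indecomposables of $\cC$. (Khovanov and Lauda show that there is at most one such summand and that every indecomposable arises. The rest follows from the linear independence of the classes $[P]^+[P']^-1_0$ in $\dot\bU$.) We put $Z_P=Z_{P,P}$.

\smallskip
\textbf{(U5) Tensor products} \cite{W1,W2}. Let $\lambda$ be dominant, and let $V(-\lambda)$ and $V(\lambda)$ be the simple modules with lowest weight vector $w$ of weight $-\lambda$ and highest weight vector $\eta$ of weight $\lambda$. There is a graded Krull--Schmidt $2$-representation of $\cU$ which categorifies $V(-\lambda)\otimes V(\lambda)$, with an object $O_\lambda$ of class $w\otimes\eta$.

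\smallskip
For an involutive pair $(Y,\phi)$ put $H(Y)=\HOM(1_0,Y)\otimes_\Pi\CC$. The map $f\mapsto\phi\circ\omega(f)$ induces an involution $T$ of $H(Y)$. By Lemma \ref{le:app} the formula
$$\tau_\cK[Y,\phi]=\sum_kv^{-k}\tr\big(T\,|\,H(Y)_k\big)$$
defines an $\cA$-linear map $\tau_\cK:\cK\to\ZZ((v^{-1}))$. This fixes the direction of the shift $v$.

Write $c$ for either sideways crossing between $\cE_i\cF_i1_0$ and $\cF_i\cE_i1_0$. Since $\omega(c)=-c$ and $c^2=-1$, the pairs $(X_i,\pm c)$ are involutive. We choose $\phi_i=\pm c$ so that $T$ acts by $-1$ on the undotted cup, which spans the lowest degree of $\HOM(1_0,X_i)$. Put $y_i=[X_i,\phi_i]$.

\begin{theorem}\label{th:trace}
For every word $\bi=(i_1,\dots,i_n)$ we have
$$\tau_\cK(y_{i_1}\cdots y_{i_n})=\tau(x_{i_1}\cdots x_{i_n}).$$
\end{theorem}

Theorem \ref{th:trace} is proved in Section \ref{s:trace}.

\section{Proof of main results}

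\subsection{Proof of Theorem \ref{th:quantum}}\label{s:quantum}

The coideal property is the formula $\Delta(x_i)=x_i\otimes1+K_i\otimes x_i$. The elements $B_i^0=E_i-q_iK_iF_i$ have a coproduct of the same form.

Fix $i$ and drop it from the notation. Put $\beta(z)=(z+z^{-1})/\{2\}$, and define a polynomial $p_m(s,t)$ by
$$p_m(s,\beta(z))=\prod_{k=-m,-m+2,\dots,m}\big(s-\beta(q^kz)\big).$$
Its top homogeneous part is $\prod_k(s-q^kt)$, the polynomial of the quantum Serre relation. Since $\sigma=\beta(v)$ and $\beta(z)=\beta(z^{-1})$, we have
\begin{equation}\label{eq:nodes}
p_m(\sigma+s,\sigma)=\prod_{k=0}^m(s-\rho_k).
\end{equation}
In particular $p_m(\sigma,\sigma)=0$.

\begin{lemma}\label{le:pm}
Let $V_m$ be the simple $U_q(sl_2)$-module of highest weight $m$. The operator $D=B^0\otimes1+K\otimes t$ on $V_m\otimes\QQ(v)[t]$ satisfies $p_m(D,t)=0$. In particular $x^{(m+1)}$ acts by zero on $V_m$.
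\end{lemma}

\begin{proof}
For $m=1$ and $t=\beta(z)$ the matrix of $D$ is
$$\begin{pmatrix}q^{-1}t&-1\\1&qt\end{pmatrix},$$
with eigenvalues $\beta(q^{\pm1}z)$. By coassociativity and induction, for generic $z$ the operator $D$ is diagonalizable on $V_1^{\otimes m}$, with eigenvalues among the roots of $p_m(s,\beta(z))$. Since $V_m\subset V_1^{\otimes m}$, the first claim follows. For the second put $t=\sigma$ and use \eqref{eq:nodes}.
\end{proof}

Let $j\ne i$ and $m=-a_{ij}$. By the Serre relations, each of $E_j$ and $K_jF_j$ generates a copy $V\subset\bU$ of $V_m$ under the adjoint action of the $i$-th copy of $U_q(sl_2)$. The multiplication $V\otimes\bU\to\bU$ intertwines $\Delta(B_i^0)$ with left multiplication by $B_i^0$. So Lemma \ref{le:pm} gives
\begin{equation}\label{eq:serre}
p_{-a_{ij}}(L_i,R_i)\,B_j^0=0,
\end{equation}
where $L_i$ and $R_i$ denote left and right multiplication by $B_i^0$.

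In the triangular decomposition of $\bU$, the monomial $B^0_{i_1}\cdots B^0_{i_n}$ has leading term $E_{i_1}\cdots E_{i_n}$. Choose monomials whose leading terms form a basis of $\bU^+$. They are linearly independent, and by \eqref{eq:serre} they span the algebra $\bU^\imath$ generated by the $B_i^0$. Thus \eqref{eq:serre} is a presentation of $\bU^\imath$; this is the argument of \cite[Appendix]{BGG}.

Since $p_m(\sigma,\sigma)=0$, the algebra $\bU^\imath$ has a character $\epsilon$ with $\epsilon(B_i^0)=\sigma_i$. The homomorphism $(\mathrm{id}\otimes\epsilon)\Delta$ sends $B_i^0$ to $B_i$. It preserves leading terms, so it is an isomorphism of $\bU^\imath$ onto $\Uel$, and $\gr\Uel=\bff$. The theorem is proved. \hfill$\square$

\subsection{Proof of Theorem \ref{th:trace}}\label{s:trace}

Put $H=H(X_{i_1}\cdots X_{i_n})$. The endpoints of a diagram come in $n$ \emph{blocks}, one for each factor. One strand leaves each block and one enters it. A matching is therefore a colour-preserving permutation $\pi$ of $\{1,\dots,n\}$, with a strand running from block $k$ to block $\pi(k)$. We write $\bd$ for the numbers of dots on the strands. All traces below are graded.

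\smallskip
\emph{Step 1: removing small cups.}
In a minimal diagram, a strand with $\pi(k)=k$ is a small cup which crosses nothing. For $S\subset\{1,\dots,n\}$ let $H_S$ be the span of the basis diagrams with $\pi(k)=k$ for all $k\in S$. By (U3), $H_S$ is the tensor product of the space $H$ for the word $\bi\setminus S$ with one polynomial ring for each $k\in S$, which records the dots on the cup.

Apply $T$ to a cup with $d$ dots and slide the dots through the crossing $\phi_i$. The result is $-1$ times the same cup, plus cups with fewer dots multiplied by bubbles. The bubbles are absorbed by the rest of the diagram. So $H_S$ is stable under $T$, and $T$ is triangular with respect to the number of dots on the cups. A dotted cup contributes $-v_i^{-1}/(1-v_i^{-2})=-\sigma_i$, whence
$$\tr(T\,|\,H_S)=\tau_\cK\Big(\prod_{k\notin S}y_{i_k}\Big)\prod_{k\in S}(-\sigma_{i_k}).$$
Let $H^\circ=H/\sum_kH_{\{k\}}$. All the $H_S$ are spanned by subsets of one basis, so inclusion--exclusion gives
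$$\tr(T\,|\,H^\circ)=\sum_S(-1)^{|S|}\tr(T\,|\,H_S)=\tau_\cK\big((y_{i_1}+\sigma_{i_1})\cdots(y_{i_n}+\sigma_{i_n})\big).$$
It remains to show that $\tr(T\,|\,H^\circ)$ is the right-hand side of \eqref{eq:wick}.

\smallskip
\emph{Step 2: a filtration preserved by $T$.}
The filtration by the number of crossings is not preserved by $T$, because $T$ adds a crossing at each block. We symmetrize it.

For $\varepsilon\in\{\pm\}^n$ let $H^\circ_\varepsilon$ be the analogue of $H^\circ$ in which the $k$-th block is $\cE\cF$ if $\varepsilon_k=+$ and $\cF\cE$ if $\varepsilon_k=-$. Let $c_k$ be the crossing at block $k$. The $c_k$ commute, $c_k^2=-1$, and $c_k$ changes the sign $\varepsilon_k$. They identify each $H^\circ_\varepsilon$ with $H^\circ$, uniquely up to sign. In these spaces \emph{dots pass freely through $c_k$}, since the smoothing of $c_k$ has a small cup.

Let $G_N\subset H^\circ$ be the span of the images of all diagrams with at most $N$ crossings, for all $\varepsilon$. The map $\omega$ sends $H^\circ_\varepsilon$ to $H^\circ_{-\varepsilon}$, preserves the number of crossings, and anticommutes with each $c_k$. Since $T=\pm c_1\cdots c_n\omega$, it preserves $G_N$.

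\smallskip
\emph{Step 3: a basis adapted to the filtration.}
Let $\pi$ have no fixed points. Whether two strands with no common block cross in a minimal diagram does not depend on $\varepsilon$. Let $\ell(\pi)$ be the number of such crossings. Call $\varepsilon$ \emph{adapted} to $\pi$ if no two strands with a common block cross.

If two strands have only the block $k$ in common, they are disjoint for exactly one value of $\varepsilon_k$. If they form a $2$-cycle $(k\,l)$, they are disjoint for exactly one value of $\varepsilon_k\varepsilon_l$. So adapted signs exist, and they are unique up to changing both signs on some $2$-cycles.

Consider a minimal diagram $D$ with $N$ crossings. Suppose first that its $\varepsilon$ is not adapted, so that the two strands at some block $k$ cross. By (U3), $D$ agrees up to fewer crossings with $c_kD'$, where $D'$ is minimal and has $N-1$ crossings. Thus $D\in G_{N-1}$.

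Suppose next that $\varepsilon$ is adapted and that $(k\,l)$ is a $2$-cycle of $\pi$. By (U3) we may assume that its two strands run side by side, forming a \emph{band}, with their dots next to block $k$. Let $D'$ be the diagram with the same $\pi$ and $\bd$ in which the two strands have changed sides. Then
\begin{equation}\label{eq:band}
c_kc_lD'\equiv-D\pmod{G_{N-1}}.
\end{equation}
Indeed, $c_lD'$ has $N+1$ crossings. Slide the crossing $c_l$ along the band towards block $k$. Passing a transversal strand is a third Reidemeister move, whose error terms have at most $N-2$ crossings. At the end only the dots separate this crossing from $c_k$. They pass through $c_k$ freely, and $c_k^2=-1$.

Now fix for each $\pi$ an adapted $\varepsilon$ and a minimal diagram, and call the resulting elements of $H^\circ$ $D(\pi,\bd)$. By the last two paragraphs and induction on $N$, those with $\ell(\pi)\le N$ span $G_N$. As $c_k$ has degree $0$, the $D(\pi,\bd)$ have the same degrees as the elements of the basis of $H^\circ$ given by (U3). The graded pieces of $H^\circ$ are finite-dimensional, so the $D(\pi,\bd)$ form a basis. Hence those with $\ell(\pi)=N$ form a basis of $G_N/G_{N-1}$.

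\smallskip
\emph{Step 4: the trace.}
On $G_N/G_{N-1}$ the operator $T$ sends $D(\pi,\bd)$ to $\pm D(\pi^{-1},\bd')$, where each strand is reversed and keeps its dots. A diagonal entry therefore occurs only if $\pi$ is an involution and the two strands of each $2$-cycle carry the same number of dots. Such a $\pi$ is a matching $M$ as in \eqref{eq:wick}.

In this case $\varepsilon=(+,\dots,+)$ is adapted, and we may take for $D=D(\pi,\bd)$ a union of $n/2$ bands. Two bands cross in four points with the same pair of colours, so $\omega$ reverses the orientations in $D$ and produces no sign. The signs in $\phi_i=\pm c$ cancel, because each colour occurs an even number of times. Applying \eqref{eq:band} to each band gives $TD\equiv(-1)^{n/2}D$.

Finally we compute the degree of $D$. All regions outside the bands have weight $0$, so the two cups of a band of colour $i$ have degrees $d_i$ and $-d_i$. A pair of dots has degree $4d_i$. A crossing of two bands consists of an upward, a downward and two sideways crossings, and has degree $-2(\alpha_i,\alpha_j)$.

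After summing over the dots, each band contributes $-1/(1-q_i^{-2})$ to the trace, and each crossing of bands contributes $q^{(\alpha_i,\alpha_j)}$. This is \eqref{eq:wick}, and the theorem is proved. \hfill$\square$

\subsection{Proof of Theorem \ref{th:main}}\label{s:main}

The subcategories $\cC_{\le\nu}$ make $\cK$ a filtered ring. Put $\gr_\nu\cK=\cK_{\le\nu}/\cK_{<\nu}$.

\begin{lemma}\label{le:gr}
The $\omega$-fixed indecomposables of $\cC$ are the $Z_P$, up to shift. There is an $\cA$-linear isomorphism $\bff_{\cA,\nu}\to\gr_\nu\cK$ which sends $\theta_{i_1}\cdots\theta_{i_n}$ to $y_{i_1}\cdots y_{i_n}$ and $b_P$ to $\pm[Z_P]$.
\end{lemma}

\begin{proof}
Work in the quotient of $\cC_{\le\nu}$ by the morphisms which factor through $\cC_{<\nu}$. Its twisted Grothendieck group is $\gr_\nu\cK$. Here $Z_{P,P'}\cong\cE_P\cF_{P'}1_0$, and every correction term containing a cap vanishes.

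By (U1), in this quotient the sideways crossings are invertible, and a strand $\cE$ passes freely over the dots and crossings of the strands $\cF$, and conversely. For a Reidemeister move this is because a crossingless diagram between two different orientation sequences of the same length contains a cap. Crossing all strands therefore gives an isomorphism
$$\chi:\cF_P\cE_{P'}1_0\to\cE_{P'}\cF_P1_0,$$
natural in $P$ and $P'$. Thus $\omega Z_{P,P'}\cong Z_{P',P}$, which proves the first claim.

Each crossing of equal colours contributes one sign to $\omega(\chi)$, and another when it is cancelled. Hence $\chi\circ\omega(\chi)=1$. Consider the map $P\mapsto[\cE_P\cF_P1_0,\chi]$. It is additive, since for a direct sum $\chi$ exchanges the two mixed terms. It turns the shift of $P$ into $v^2=q$, and it sends an indecomposable $P$ to $\pm[Z_P]$. So it induces an isomorphism $\bff_{\cA,\nu}\to\gr_\nu\cK$.

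Let $\kappa:X_{i_1}\cdots X_{i_n}\to\cE_{i_1}\cdots\cE_{i_n}\cF_{i_1}\cdots\cF_{i_n}1_0$ cross the $k$-th $\cF$ with the $l$-th $\cE$ for all $k<l$. In $\chi\circ\omega(\kappa)$ each crossing of $\omega(\kappa)$ is cancelled by one of $\chi$, and the signs disappear in pairs as before. What remains is $\kappa\circ(c\otimes\dots\otimes c)$. So our isomorphism sends $\theta_{i_1}\cdots\theta_{i_n}$ to $y_{i_1}\cdots y_{i_n}$, up to the product of the signs in the $\phi_{i_k}$. This product depends only on $\nu$, and we multiply the isomorphism by it.
\end{proof}

By Lemma \ref{le:gr} the $y_i$ generate $\QQ(v)\otimes\cK$. Suppose that a noncommutative polynomial $f$ vanishes at the $y_i$. By Theorem \ref{th:trace} we have $\tau(z\,f(x))=0$ for all $z\in\Uel$, so $f(x)=0$ by Proposition \ref{pr:tau}(b). Hence $y_i\mapsto x_i$ defines a filtered homomorphism $\QQ(v)\otimes\cK\to\Uel$. By Lemma \ref{le:gr} and Theorem \ref{th:quantum} it is bijective on associated graded spaces, so it is an isomorphism. From now on we regard $\cK$ as a subring of $\Uel$. Then $\gr\cK=\bff_\cA$ and $\tau_\cK=\tau$.

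The rule $[Y,\phi]\mapsto[\psi Y,\psi(\phi)^{-1}]$ defines a ring involution $y\mapsto\bar y$ of $\cK$, because $\psi$ replaces multiplicity spaces by their duals. We have $\bar v=v^{-1}$. Also $\bar x_i=-x_i$, since $\psi(c)^{-1}=c^{-1}=-c$.

Let $C_P$ be the class of $Z_P$, with the sign chosen so that its leading term is $b_P$. Since $\psi Z_P\cong Z_P$, we have $\overline{C_P}=\pm C_P$. The leading term determines the sign:
\begin{equation}\label{eq:bar}
\overline{C_P}=(-1)^{\hgt|P|}C_P.
\end{equation}

\begin{lemma}\label{le:div}
If $b_P=\theta_i^{(n)}$, then $Z_P=\cE_i^{(n)}\cF_i^{(n)}1_0$ and $C_P=x_i^{(n)}$.
\end{lemma}

\begin{proof}
Drop the index $i$ and put $X^{(n)}=\cE^{(n)}\cF^{(n)}1_0$. This object is indecomposable for $sl_2$ by \cite{La1}. It remains so for $\fg$, since by (U3) the other colours only add bubbles of positive degree. So it equals $Z_P$, and we write $z_n$ for $C_P$.

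By (U3), $H(\cE^n\cF^n1_0)$ is the nilHecke algebra applied to $n$ nested cups of total degree $1+3+\dots+(2n-1)=n^2$. Dividing by the multiplicities of the two divided powers, we find that $H(X^{(n)})$ has graded dimension $v^{-n^2}\prod_{k\le n}(1-v^{-2k})^{-1}$. Hence $\tau(z_n)$ has degree at most $-n^2$ in $v$.

In $\dot\bU$ the product of $X^{(1)}$ and $X^{(n)}$ is a combination of $X^{(n+1)}$ and $X^{(n)}$ alone. Comparing leading terms gives
$$xz_n=[n+1]z_{n+1}+\rho'_nz_n$$
for some Laurent polynomial $\rho'_n$. By \eqref{eq:bar} we have $\bar\rho'_n=-\rho'_n$, and clearly $\bar\rho_n=-\rho_n$.

Assume by induction that $z_n=x^{(n)}$. Then
$$[n+1]\big(z_{n+1}-x^{(n+1)}\big)=(\rho_n-\rho_n')\,x^{(n)}.$$
Apply $\tau$ and use Proposition \ref{pr:tau}(c). The left-hand side has degree at most $2n-(n+1)^2=-n^2-1$, while $\tau(x^{(n)})$ has degree exactly $-n^2$. So $\rho_n-\rho'_n$ involves only negative powers of $v$. It changes sign under $v\mapsto v^{-1}$, so it is zero, and $z_{n+1}=x^{(n+1)}$.
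\end{proof}

By Lemma \ref{le:div} we have $\Uel_\cA\subset\cK$. The leading terms of the monomials in the divided powers span $\bff_\cA=\gr\cK$. By induction on $\nu$, the module $\cK_{\le\nu}$ is therefore spanned by such monomials of weight at most $\nu$. In particular $\cK=\Uel_\cA$.

It remains to set $v=1$. Over the local ring at $v=1$, the algebra $\Uel_\cA$ is generated by the $x_i$. So it lies in the standard form of $\bU$ generated by $E_i$, $F_i$, $K_i^{\pm1}$ and $\sigma_i(K_i-1)$. This form specializes to a subalgebra of $U(\fg)$, with $\sigma_i(K_i-1)\mapsto h_i$. We obtain a surjection $\CC\otimes_\cA\cK\to U(\fg^{(\one)})$ with $x_i\mapsto u_i$. On leading terms it is the isomorphism $\CC\otimes_\cA\bff_\cA\cong U(\fn)$ of \cite[33.1]{L1}, so it is injective. The theorem is proved. \hfill$\square$

\subsection{Proof of Theorem \ref{th:basis}}\label{s:basis}

Part (a) is contained in Lemma \ref{le:gr} and \eqref{eq:bar}.

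For (b) we use (U5). Let $P$ have weight $\nu$. The class of $Z_PO_\lambda$ has in $V(-\lambda)_{-\lambda+\nu}\otimes V(\lambda)_{\lambda-\nu}$ the component $[P]^+w\otimes[P]^-\eta$, up to a power of $v$. Indeed, the other summands of $\cE_P\cF_P1_0$ lie in $\cC_{<\nu}$ and do not contribute to this component. Therefore
\begin{equation}\label{eq:kill}
Z_PO_\lambda=0\quad\Longrightarrow\quad b_Pw=0\ \text{ in }V(-\lambda).
\end{equation}

Let $\mathcal I$ be the set of those $P$ for which a shift of $Z_P$ is a summand of $Y\cE_i^{(n)}\cF_i^{(n)}1_0$ for some $Y\in\cC$. Let $J$ be the $\QQ(v)$-span of the $C_P$ with $P\in\mathcal I$. By Theorem \ref{th:main}, $J$ contains $\Uel x_i^{(n)}$.

If $\langle h_i,\lambda\rangle=n-1$, then $\cF_i^{(n)}O_\lambda=0$, because its class is zero. So $Z_PO_\lambda=0$ for $P\in\mathcal I$. Taking the other coordinates of $\lambda$ large, we get $b_P\in\bff\theta_i^n$ from \eqref{eq:kill}. Thus
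$$\gr J\subset\bff\theta_i^n\subset\gr\big(\Uel x_i^{(n)}\big).$$
It follows that $J=\Uel x_i^{(n)}$, that the $b_P$ with $P\in\mathcal I$ are a basis of $\bff\theta_i^n$, and that $\mathcal I=\{P: b_P\in\bff\theta_i^n\}$. This proves (b).

For (c), put $n_i=\langle h_i,\lambda\rangle+1$. The kernel of $\bff\to V(-\lambda)$ is $\sum_i\bff\theta_i^{n_i}$. By the above it is spanned by the $b_P$ which lie in one of the summands. For these $P$ we have $C_Pw=0$, by (b) and Lemma \ref{le:pm}. For the other $P$, the vector $C_Pw$ is $b_Pw$ plus terms of lower weight, and these $b_Pw$ form a basis. They also form a basis at $v=1$. This proves (c), together with its specialization. We note for later use that the converse of \eqref{eq:kill} holds as well, since $b_Pw=0$ puts $P$ in the set $\mathcal I$ for some pair $(i,n_i)$.

For (d), write $C_P$ as an $\cA$-combination of monomials in the divided powers, of weights $\mu\le|P|$. To define $C_P^\ba$, set $v=1$, replace $x_i^{(n)}$ by $u_i^n/n!$, and multiply each monomial of weight $\mu$ by $\ba^{|P|-\mu}$. The result is polynomial in $\ba$.

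If all $a_i$ are nonzero, the automorphism $e_i\mapsto a_i^{-1}e_i$, $f_i\mapsto a_if_i$ of $\fg$ sends $C_P^\one$ to $\ba^{-|P|}C_P^\ba$. For such $\ba$ this shows that $C_P^\ba$ is well defined, that the structure constants are as stated, and that $C_P^\ba w=0$ whenever $b_Pw=0$. By continuity these statements hold for all $\ba$. So the $C_P^\ba$ span a subalgebra containing the $u_i$, which must be $U(\fg^{(\ba)})$. Their leading terms do not depend on $\ba$. This gives their linear independence and property (c). The theorem is proved. \hfill$\square$

\subsection{Proof of Theorem \ref{th:ADE}}\label{s:ADE}

We use Webster's theorem \cite{W1} for types $ADE$ in characteristic zero. It says that the classes of the self-dual indecomposable $1$-morphisms of $\cU$ form the basis $\dot{\mathbf B}$. For two such $1$-morphisms, $\HOM(Z,Z')$ vanishes in negative degrees and has dimension $\delta_{Z,Z'}$ in degree zero. The choice of signs in the definition of $\cU$ is immaterial here, because the Dynkin diagram is a tree \cite{La2}.

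An $\omega$-fixed element of $\dot{\mathbf B}$ with left and right weights $\lambda,\mu$ has $\lambda=\mu=0$. So the assertion about the $Z_b$ follows from Lemma \ref{le:gr}. The assertion about structure constants follows because the trace of an involution is congruent to the dimension modulo $2$ and is bounded by it.

The degree of a cup is half the difference of the squared lengths of the two adjacent weights. These degrees add up to zero along any word from $0$ to $0$. Hence rotation through $180^\circ$ takes an object $Z$ of $\cC$ to its adjoint $Z^\vee$, with no shift. On isomorphism classes this operation commutes with $\psi$ and $\omega$, and it preserves each $\cC_{\le\nu}$. It therefore induces a weight-preserving involution $b\mapsto b^\vee$ of $\mathbf B$. From $\HOM(1_0,Z_{b'}Z_b)\cong\HOM(Z_{b'}^\vee,Z_b)$ we get
\begin{equation}\label{eq:orth}
\tau(C_{b'}C_b)\in\pm\delta_{b',b^\vee}+v^{-1}\ZZ[[v^{-1}]].
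\end{equation}
So $C_b$ has the stated properties.

Suppose that $C$ has them too. Then $C-C_b=\sum_{b'}p_{b'}C_{b'}$, summed over the $b'$ of weight less than $\nu$, with $p_{b'}\in\cA$ and $\bar p_{b'}=\pm p_{b'}$. If $C\ne C_b$, choose $b'$ for which $p_{b'}$ has the largest degree $k$. Then $k\ge0$, and by \eqref{eq:orth} the series $\tau(C_{b'^\vee}(C-C_b))$ has degree $k$. This is a contradiction, and the theorem is proved. \hfill$\square$

\subsection{Proof of Theorem \ref{th:PW}}\label{s:PW}

We recall Lusztig's decomposition of $\dot{\mathbf B}$ into finite cells $\dot{\mathbf B}[\Lambda]$, indexed by the dominant weights \cite[Chapter 29]{L1}, \cite[\S4]{L2}.

The cells of index $\ge\Lambda$ span a two-sided ideal $\dot\bU[\ge\Lambda]$, and those of index $>\Lambda$ span a two-sided ideal $\dot\bU[>\Lambda]$. The cell of index $\Lambda$ kills $V(\Lambda')$ unless $\Lambda\le\Lambda'$, and $\omega$ carries it to the cell of index $-w_0\Lambda$. Modulo $\dot\bU[>\Lambda]$, the left module $\dot\bU1_\Lambda$ is $V(\Lambda)$ with its canonical basis. Multiplication gives a bijection from pairs of basis elements of $\dot\bU1_\Lambda$ and $1_\Lambda\dot\bU$, taken modulo this ideal, onto $\dot{\mathbf B}[\Lambda]$.

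By Theorem \ref{th:ADE} the $C_b$ are partitioned into cells. The cells of index $\ge\Lambda$ and $>\Lambda$ span ideals $\cK[\ge\Lambda]$ and $\cK[>\Lambda]$ of $\cK$. Only weights $\Lambda=-w_0\Lambda$ of the root lattice occur.

\smallskip
\emph{The dual basis.}
The algebra $\CC[G^{(\one)}]$ is the subspace of $U(\fg^{(\one)})^*$ spanned by the matrix coefficients of the modules $V(-\lambda)$. By Theorem \ref{th:basis}, the form dual to $C_b^\one$ is such a matrix coefficient when $\lambda$ is large.

Conversely, fix $\lambda$. For all but finitely many $b$, the class of $Z_b$ kills the finite-dimensional module $V(-\lambda)\otimes V(\lambda)$. Then for any $b'$ every summand of $Z_bZ_{b'}$ kills $O_\lambda$. By \eqref{eq:kill} and Theorem \ref{th:basis}(c) we get $C_bC_{b'}w=0$. So almost all $C_b$ kill $V(-\lambda)$, and its matrix coefficients lie in the span of the dual basis.

The term of index $\Lambda$ of the filtration is the span of the forms dual to the cells of index at most $\Lambda$. It remains to describe the bimodule $\cK[\ge\Lambda]/\cK[>\Lambda]$.

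\smallskip
\emph{The subquotients.}
Let $\overline{\mathcal U}$ be the quotient of $\cU$ by the $2$-morphisms which factor through sums of $1$-morphisms from the cells of index $>\Lambda$. The involution $\omega$ descends to it. The indecomposable $1$-morphisms $\Lambda\to\mu$ of $\overline{\mathcal U}$ correspond to the canonical basis of $V(\Lambda)_\mu$. In particular there is a unique self-dual indecomposable $S:\Lambda\to-\Lambda$. Put $S'=\omega S$. Then $SS'$ and $1_{-\Lambda}$ have the same class, and we fix an isomorphism $1_{-\Lambda}\cong SS'$. Likewise $S'S\cong1_\Lambda$.

For $1$-morphisms $M:\Lambda\to0$ and $N:0\to\Lambda$ put
$$\xi M=\omega(M)S,\qquad\xi N=S'\omega(N).$$
These are autoequivalences whose squares fix all isomorphism classes. The first induces the involution $\xi$ of $V(\Lambda)_0$. The anti-automorphism of $\dot\bU$ which exchanges $E_i$ with $F_i$ and fixes the $1_\mu$ identifies the two permutations of indecomposables. So the twisted Grothendieck groups $W$ and $W'$ of the two categories are free over $\CC[v^{\pm1}]$ of rank $\tr(\xi\,|\,V(\Lambda)_0)$.

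For $Y\in\cC$ we have $\xi(YM)=\omega(Y)\xi(M)$ and $\xi(NY)=\xi(N)\omega(Y)$. By Lemma \ref{le:app}, $W$ is a left $\cK$-module and $W'$ is a right $\cK$-module. The chosen isomorphism gives $\omega(MN)\cong\xi(M)\xi(N)$, compatibly with both actions. Composition therefore defines a bimodule map
$$W\otimes_{\CC[v^{\pm1}]}W'\to\CC\otimes_\ZZ\big(\cK[\ge\Lambda]/\cK[>\Lambda]\big).$$
The map $(M,N)\mapsto MN$ is a bijection from pairs of self-dual indecomposables onto the part of the cell which lies in $\cC$. The product $MN$ is fixed by $\omega$ exactly when $M$ and $N$ are both fixed by $\xi$. So our map sends a basis to a basis, up to nonzero complex scalars. Setting $v=1$ gives $W_\Lambda$ and $W'_\Lambda$. The theorem is proved. \hfill$\square$

\section{Appendix: Twisted Grothendieck groups}

The following is a variant of Lusztig's construction \cite[Chapter 11]{L1}; see also \cite{BER1}.

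Let $\cD$ be a $\CC$-linear Krull--Schmidt category with finite-dimensional morphism spaces and a shift $\langle1\rangle$ which acts freely on the isomorphism classes of indecomposables. Let $\xi$ be a linear autoequivalence which commutes with the shift and whose square fixes all isomorphism classes.

Choose representatives $Z$, up to shift, of the indecomposables with $\xi Z\cong Z$, and choose isomorphisms $\phi_Z:\xi Z\to Z$. The \emph{twisted Grothendieck group} is the free $\CC[v^{\pm1}]$-module on the symbols $[Z]$. For $\phi\in\Hom(\xi Y,Y)$ put
$$[Y,\phi]=\sum_{Z,k}t_{Z,k}\,v^k[Z],$$
where $t_{Z,k}$ is the trace of $f\mapsto\phi\circ\xi(f)\circ\phi_Z^{-1}$ on the multiplicity space $\Hom(Z\langle k\rangle,Y)/\mathrm{rad}$.

\begin{lemma}\label{le:app}
Let $\Phi$ be a linear functor from $\cD$ to finite-dimensional vector spaces, with a natural isomorphism $t:\Phi\to\Phi\xi$. Then $\tr(\Phi(\phi)t_Y)$ is a linear function of $[Y,\phi]$. Consequently, linear and bilinear functors which commute with the shifts and intertwine the autoequivalences induce linear and bilinear maps of twisted Grothendieck groups.
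\end{lemma}

\begin{proof}
Decompose $Y$ into indecomposables. The off-diagonal blocks of $\phi$ contribute neither to the trace nor to $[Y,\phi]$. So we may assume that $Y$ is indecomposable.

If $\phi$ is not invertible, then $\phi\circ\xi(\phi)\circ\dots\circ\xi^k(\phi)=0$ for large $k$, because the radical of $\End(Y\oplus\xi Y)$ is nilpotent. In this case $\Phi(\phi)t_Y$ is nilpotent, and both the trace and $[Y,\phi]$ vanish. If $\phi$ is invertible, we may assume that $Y$ is a shift of some $Z$, and $\phi$ is a multiple of $\phi_Z$ plus a non-invertible map. The first claim follows by linearity in $\phi$. For the second, take for $\Phi$ the multiplicity spaces of the image.
\end{proof}

Suppose now that $\xi^2$ is the identity. The element $g=\phi_Z\circ\xi(\phi_Z)$ of the local ring $\End(Z)$ has an inverse square root which is a polynomial in $g$. Multiplying $\phi_Z$ by it makes the pair $(Z,\phi_Z)$ involutive, and this determines $[Z]$ up to sign.

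For an involutive pair $(Y,\phi)$ the numbers $t_{Z,k}$ are then traces of involutions, hence integers. So the classes of involutive pairs form the free $\cA$-module on the $[Z]$. If $\cD$ is monoidal and $\xi$ is a strict monoidal involution, this module is a ring by Lemma \ref{le:app}. For $\cD=\cC$ and $\xi=\omega$ it is the ring $\cK$.

\end{document}
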